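\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[width=5.64in,height=7.91in,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\A{\widehat{A}}

\title{Semifree circle actions on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complete intersections of complex dimension at least three
which admit a nontrivial smooth semifree circle action. They are the
projective spaces, the quadrics and one more manifold, the intersection of two
quadrics in $\P^8$. The obstructions come from localization of the Pontryagin
classes and of twisted $\A$-genera. The exception is due to the almost complex
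structure on the six-sphere.
\end{abstract}

\maketitle

The purpose of this paper is to decide which complete intersections, regarded
as smooth manifolds, carry a circle action that is free outside the fixed point
set. Such actions are called semifree. We do not assume that the action
preserves a complex or a symplectic structure.

Let $X$ be a complete intersection with a circle action. The hyperplane class
lifts to equivariant cohomology, and the lift assigns an integer $a_F$ to each
fixed component $F$. We call it the level of $F$. For a semifree action the
first Pontryagin class gives a relation
$$\tfrac12\,{\rm codim}_\R F=b\,a_F^2+\beta\, a_F+\gamma\,,$$
in which $b$ is computed from the degrees of the equations of $X$, and
$\beta$, $\gamma$ do not depend on $F$. We will combine this relation with the
localization formula. Very few configurations of levels survive, and each of
them determines $X$. Actions with nontrivial finite isotropy groups are
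classified here only when there is a fixed component of codimension two.

\tableofcontents

\section{Localization for circle actions}\label{loc}

Let $\T=S^1$ act smoothly and nontrivially on a closed connected oriented
manifold $X$ of dimension $2n$. We write $H^*_\T(pt;\Z)=\Z[t]$. The normal
bundle $\nu$ of a fixed component $F$ has a unique complex structure for which
the weights $w_i$ of $\T$ are positive. We use it to orient $F$. Let $N_F\geq1$
be the complex rank of $\nu$ and let $w_it+y_i$ be its equivariant Chern roots.
If the action is semifree, then all $w_i$ are equal to $1$.

\begin{theorem}[\cite{AB,BV}]\label{abbv}
For $\alpha\in H^*_\T(X;\Q)$ we have
$$\int_X\alpha=\sum_F\int_F\frac{\alpha_{|F}}{\prod_{i=1}^{N_F}(w_it+y_i)}\,.$$
\end{theorem}

In particular the sum is a polynomial in $t$. It vanishes when
$\deg\alpha<2n$, and it is the ordinary integral of $\alpha$ when
$\deg\alpha=2n$.

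We will apply this to the classes $s_1=p_1$ and $s_2=p_1^2-2p_2$ of the tangent
bundle. They are additive, so their equivariant versions satisfy
\begin{equation}\label{sk}
s_k^\T(X)_{|F}=s_k(F)+\sum_{i=1}^{N_F}(w_it+y_i)^{2k}\,.
\end{equation}

\section{Symmetries of complete intersections}

Let $X=X_n(d_1,\dots,d_r)\subset\P^{n+r}$ be a smooth complete intersection of
complex dimension $n$, given by equations of degrees $d_i\geq2$. Its
diffeomorphism type depends only on $n$ and the degrees. For $r=0$ we obtain
$\P^n$, and we write $Q^n=X_n(2)$.

\begin{example}\label{easy}\rm
Multiplication of one homogeneous coordinate by $s\in\T$ is a semifree action
on $\P^n$. On the quadric $uv=z_1^2+\dots+z_n^2$ the formula
$s\cdot[u:v:z]=[s^{-1}u:sv:z]$ defines a semifree action. It fixes two points
and $Q^{n-2}$.
\end{example}

All other complete intersections of dimension $n\geq3$ have finite groups of
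algebraic automorphisms, see \cite{Be}. The problem of finding those which have
a \emph{smooth} circle symmetry was studied by Dessai and Wiemeler. They solved
it for $n\leq3$.

\begin{theorem}[\cite{DW}]\label{dw}
A complete intersection of complex dimension three admits a nontrivial smooth
circle action if and only if it is diffeomorphic to $\P^3$ or $Q^3$.
\end{theorem}

They also proved that in each odd dimension only finitely many complete
intersections admit an effective action of a torus of rank two. The absence of
algebraic symmetries is not an obstruction by itself: Han, Li, Liu and Shen
\cite{HLLS} construct smooth circle actions on simply connected Calabi--Yau and
canonically polarized manifolds. We solve the problem for semifree actions in
all the remaining dimensions.

\begin{theorem}\label{main}
A complete intersection of complex dimension $n\geq3$ admits a nontrivial
smooth semifree circle action if and only if it is diffeomorphic to
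$$\P^n\,,\qquad Q^n\qquad\text{or}\qquad X_6(2,2)\,.$$
\end{theorem}

For the necessity we only use that the weights at the fixed points are equal
to $1$. The proof is divided according to the size of the fixed components
(\S\ref{large}) and the number of levels (\S\S\ref{two}--\ref{rest}). The
action on $X_6(2,2)$ is constructed in \S\ref{nodes}.

Several of our tools were developed for actions on cohomology projective spaces
\cite{Pe,Ha}. In that setting large fixed components were used in \cite{DWk}.
A complete intersection has, in addition, primitive cohomology in the middle
degree. Because of it the number of fixed components is not bounded in terms of
$n$, and their cohomology need not be generated by the hyperplane class. This
is why we count levels and not components.

\section{Characteristic classes of complete intersections}

In view of Theorem \ref{dw} we assume from now on that $n\geq4$. Let
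$h\in H^2(X;\Z)$ be the hyperplane class and let $d=\int_Xh^n=\prod d_i$. By
the Lefschetz theorem $X$ is simply connected and
\begin{equation}\label{lef}
H^{2j}(X;\Z)=\Z h^j\quad\text{for }2j<n\,,\qquad
H^{2j}(X;\Q)=\Q h^j\quad\text{for }2j\neq n\,.
\end{equation}
In $K$-theory $TX=(n+r+1)\,\mathcal O(1)-\sum\mathcal O(d_i)-1$. Hence
$c_1(X)=\iota h$ and $s_k(X)=b_kh^{2k}$, where
$$\iota=n+1-\sum(d_i-1)\,,\qquad b_k=n+1-\sum(d_i^{2k}-1)\,.$$
We note that $\iota\equiv b_1 \pmod 2$ and
\begin{equation}\label{b2}
b_1-b_2=\sum d_i^2(d_i^2-1)\geq4(n+1-b_1)\,.
\end{equation}
The largest values of $b_1$ are the following:
\begin{equation}\label{tab}
\begin{array}{c|cccccc}
X&\P^n&Q^n&X_n(2,2)&X_n(3)&X_n(2,2,2)&\text{others}\\ \hline
b_1&n+1&n-2&n-5&n-7&n-8&\leq n-10
\end{array}
\end{equation}

The class $\A(X)$ is a polynomial $\A_X(h)$ defined modulo $h^{n+1}$, and
\begin{equation}\label{loga}
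\log\A_X(h)=-\frac{b_1h^2}{24}+\frac{b_2h^4}{2880}+\dots
\end{equation}
We put
$$H_X(\kappa)=\int_Xe^{\kappa h}\A(X)\,.$$
This is a polynomial of degree $n$ with $H_X(-\kappa)=(-1)^nH_X(\kappa)$. By
Riemann--Roch it is equal to $\chi(X,\mathcal O(\kappa-\iota/2))$ whenever
$\kappa-\iota/2\in\Z$.

\section{Levels of the fixed components}

Let $\T$ act nontrivially on $X$. In this section the weights are arbitrary.
The Gysin sequence
$$H^{i-2}_\T(X)\stackrel{t}\longrightarrow H^i_\T(X)\longrightarrow H^i(X)
\longrightarrow H^{i-1}_\T(X)$$
shows that $h$ has a lift $x\in H^2_\T(X;\Z)$, unique up to an integer multiple
of $t$. By induction and (\ref{lef}) it also shows that the monomials in $x$
and $t$ span $H^{2j}_\T(X;\Z)$ for $2j<n$, and span $H^6_\T(X;\Q)$ for
$n\neq4,6$.

Therefore there are homogeneous polynomials $P_k$ such that
$$s_k^\T(X)=P_k(x,t)=b_kx^{2k}+(\text{terms divisible by }t)\,.$$
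The polynomial $P_1$ always exists and has integer coefficients. The polynomial
$P_2$ has rational coefficients and \emph{will be used only for $n\neq4,6$}. We
write $P_k(u)=P_k(u,1)$.

The \emph{level} $a_F\in\Z$ of a fixed component is defined by
$$x_{|F}=h+a_Ft\,.$$
For a level $a$ let $m_a\geq1$ be the least $m$ such that $h^m=0$ in
$H^*(F;\Q)$ for all components $F$ of level $a$. If $a$ is not a level we set
$m_a=0$.

\begin{lemma}\label{sum}
We have $\sum_am_a\geq n+1$.
\end{lemma}

\begin{proof}
Suppose $m=\sum m_a\leq n$. The class $x^{n-m}\prod_a(x-at)^{m_a}$ vanishes on
the fixed point set and its integral is $d\neq0$. This contradicts
Theorem \ref{abbv}.
\end{proof}

\begin{lemma}\label{val}
For each fixed component $P_k(a_F)=\sum_i w_i^{2k}$. If the action is semifree,
then:
\begin{enumerate}
\item $N_F=P_k(a_F)$, and $m_a\leq n+1-P_1(a)$ for each level $a$;
\item $2k\,c_1(\nu)=P_k'(a_F)\,h$ in $H^2(F;\Q)$, and so $P_2'(a)=2P_1'(a)$
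whenever $m_a\geq2$;
\item the parity of $N_F-b_1a_F$ does not depend on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left hand side of (\ref{sk}) is $P_k(h+a_Ft,t)$. Comparing the coefficients
of $t^{2k}$ and $t^{2k-1}$ we obtain the formulas for $P_k(a_F)$ and
$P_k'(a_F)$. The bound for $m_a$ holds since $\dim_\R F=2(n-N_F)$. The
equivariant second Stiefel--Whitney class of $X$ is the reduction of
$\iota x+\varepsilon t$ for some $\varepsilon\in\Z$. Its restriction to a point
of $F$ is $N_Ft$, which gives (3).
\end{proof}

\section{Vanishing of twisted $\A$-genera}

The next lemma is proved by the method of Atiyah and Hirzebruch \cite{AH}. The
twists by line bundles and by the tangent bundle go back to \cite{Pe,Ha} and
\cite{HS}. We will need fractional values of $\kappa$, which do not come from a
Dirac operator, so we give a cohomological proof. Let $E_0$ be the trivial line
bundle and let $E_1=TX\otimes_\R\C$.

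\begin{lemma}\label{van}
Let the action be semifree, $\kappa\in\Q$ and $j\in\{0,1\}$. Suppose that the
class of $\kappa a_F+N_F/2$ in $\Q/\Z$ does not depend on $F$, and that
$$2\kappa(a_F-a_{F'})+4j<N_F+N_{F'}$$
for all fixed components $F$ and $F'$, possibly equal. Then
$$\int_Xe^{\kappa h}\A(X)\,ch(E_j)=0\,.$$
\end{lemma}

\begin{proof}
Consider the meromorphic function
$$I(t)=\sum_F\int_F
\frac{e^{\kappa(h+a_Ft)}\,\A(F)\,ch^\T(E_j)_{|F}}
{\prod_{i}\big(e^{(t+y_i)/2}-e^{-(t+y_i)/2}\big)}\,.$$
By Theorem \ref{abbv} it is regular at $t=0$, and $I(0)$ is the integral in
question. The summand of $F$ is the product of $e^{(\kappa a_F+N_F/2)t}$ and a
rational function of $e^t$ with poles only at $0$, $1$ and $\infty$. By the
first assumption $I(t)=e^{\theta t}R(e^t)$, where $\theta\in\Q$ and $R$ is a
rational function of the same kind. Since $R$ is regular at $1$, it is a
Laurent polynomial. Thus $I(t)$ is a finite combination of exponentials
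$e^{\lambda t}$.

For real $t\to\pm\infty$ the summand of $F$ is
$O\big(e^{(\kappa a_F\pm(j-N_F/2))t}\big)$. Hence each exponent occurring in
$I(t)$ satisfies
$$\min_F\,(\kappa a_F-j+N_F/2)\leq\lambda\leq\max_F\,(\kappa a_F+j-N_F/2)\,.$$
By the second assumption there is no such $\lambda$.
\end{proof}

\section{Large fixed components}\label{large}

A fixed component is called \emph{large} if $N_F<n/2$. Its equivariant
fundamental class lies below the middle degree, and this determines the Chern
classes of the normal bundle.

\begin{lemma}\label{big}
Let $F$ be a large component with all weights equal to $1$. Put $c=N_F$ and
choose $x$ so that $a_F=0$. Then every other component has level $\pm1$ and is
not large. Moreover $m_1+m_{-1}=c$ and
\begin{equation}\label{pk}
P_k(u)=(b_k-c)u^{2k}+m_1(1-u)^{2k}+m_{-1}(1+u)^{2k}\,.
\end{equation}
\end{lemma}

\begin{proof}
The class $[F]\in H^{2c}_\T(X;\Z)$ is a polynomial $P(x,t)$ with integer
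coefficients. Its restriction to $F$ is $\prod(t+y_i)$, so $P(0,t)=t^c$. Its
restriction to any other fixed component is zero. It follows that $F$ is the
only component of level $0$, and that $(x-at)^{m_a}$ divides $P$ for $a\neq0$.
Therefore
$$\sum_{a\neq0}m_a\leq c\,,\qquad m_0\leq n-c+1\,.$$
By Lemma \ref{sum} both are equalities, and $P=\prod_{a\neq0}(t-x/a)^{m_a}$.
The coefficient of $x^c$ is an integer, so the nonzero levels are $\pm1$. The
class of a second large component would be a nonzero polynomial of degree less
than $n/2$ divisible by $x^{m_0}$. This is impossible.

We have found that $\prod(t+y_i)=(t-h)^{m_1}(t+h)^{m_{-1}}$ on $F$. By
(\ref{sk})
$$P_k(h,t)=s_k(F)+m_1(t-h)^{2k}+m_{-1}(t+h)^{2k}\quad\text{in }H^*(F;\Q)[t]\,.$$
Since $m_0=n-c+1\geq4$, we have $h^3\neq0$ on $F$. Hence this identity
determines all the coefficients of $P_k$ except that of $x^{2k}$, which is
$b_k$. We obtain (\ref{pk}).
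\end{proof}

\begin{proposition}\label{plarge}
If a semifree action has a large fixed component, then $X$ is $\P^n$, $Q^n$ or
$X_6(2,2)$.
\end{proposition}

\begin{proof}
Reversing the action if necessary we may assume that $m_1\geq m_{-1}$. Then $1$
is a level. By Lemmas \ref{val} and \ref{big} the normal bundles at this level
have rank
\begin{equation}\label{n1}
N=b_k-c+4^km_{-1}\geq n/2\,.
\end{equation}
If $n=4$, then $c=1$ and $m_{-1}=0$, so $b_1\geq3$. If $n=6$, then either
$m_{-1}=0$ and $b_1\geq4$, or $m_{-1}=1$, $c=2$ and $b_1\geq1$. In these cases
the claim follows from (\ref{tab}).

For $n\neq4,6$ we use (\ref{n1}) with $k=1$ and $k=2$. It gives
$$\sum d_i^2(d_i^2-1)=b_1-b_2=12\,m_{-1}\,.$$
If $m_{-1}=0$, then $X=\P^n$. Otherwise $-1$ is a level as well, and in the
same way $b_1-b_2=12\,m_1$. Write $m=m_1=m_{-1}$, so that $c=2m$ and
$N=b_1+2m$. The inequality $m\leq n+1-N$ now reads
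$$\sum(d_i^2-1)\geq3m=\sum\frac{d_i^2}4\,(d_i^2-1)\,.$$
Hence all $d_i$ are equal to $2$ and $m=r$. From (\ref{pk}) and (\ref{n1}) we
compute
$$P_1'(1)=2(N-2r)\,,\qquad P_2'(1)=4(N-8r)\,.$$
So $P_2'(1)\neq2P_1'(1)$. By Lemma \ref{val}(2) we have $m_1=1$, that is
$X=Q^n$.
\end{proof}

\section{Actions with two levels}\label{two}

In \S\S\ref{two}--\ref{rest} the action is semifree and has no large component.
Thus for every level
\begin{equation}\label{range}
n/2\leq P_1(a)\leq n\,,\qquad m_a\leq n/2+1\,.
\end{equation}
By Lemma \ref{sum} there are at least two levels.

\begin{proposition}\label{ptwo}
If there are exactly two levels, then $X$ is $\P^n$ or $Q^n$.
\end{proposition}

\begin{proof}
Let the levels be $0$ and $a>0$, and let $M=P_1(0)+P_1(a)\geq n$. Lemma
\ref{van} applies with $j=0$ and $\kappa=l/2a$ for the integers
$l\equiv M\pmod2$ with $|l|<M$. Hence the polynomial $H_X(\kappa/a)$ vanishes
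at the $M-1$ points
$$\kappa=M/2-i\,,\qquad i=1,\dots,M-1\,.$$
Its degree is $n$, so $M=n+1$ or $M=n$. In the second case the remaining root
is $0$, since the roots add up to zero. Let $Y=\P^n$ in the first case and
$Y=Q^n$ in the second. Then $c_1(Y)$ is $M$ times the hyperplane class and
$\chi(Y,\mathcal O(-i))=0$ for $0<i<M$. So $H_Y(\kappa)$ has the same roots,
and it is proportional to $H_X(\kappa/a)$. Comparing the coefficients we obtain
$$\A_X(ah)\equiv\A_Y(h)\pmod{h^{n+1}}\,.$$
By (\ref{loga}) we have $a^{2k}b_k(X)=b_k(Y)$ for $k=1,2$.

Suppose $a\geq2$. Then $b_1(X)\leq(n+1)/4$, and (\ref{b2}) gives
$b_2(X)\leq-11(n+1)/4$. On the other hand $b_2(Y)\geq n-14\geq-10$, so
$b_2(X)>-1$. This contradiction shows that $a=1$. Now $b_1(X)=b_1(Y)$, and
$X=Y$ by (\ref{tab}).
\end{proof}

\section{Actions with more levels}\label{three}

Suppose now that there are at least three levels. For levels $a<a'<a''$ the
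number $P_1(a')+b_1(a'-a)(a''-a')$ is a convex combination of $P_1(a)$ and
$P_1(a'')$. By (\ref{range})
\begin{equation}\label{gap}
|b_1|\,(a'-a)(a''-a')\leq n/2\,.
\end{equation}
In particular $|b_1|\,|a-a'|\leq n/2$ for any two consecutive levels. The
identity
$$P_1'(a)=\frac{P_1(a)-P_1(a')}{a-a'}+b_1(a-a')$$
then shows that
\begin{equation}\label{der}
|P_1'(a)|\leq n\quad\text{for every level }a\,.
\end{equation}

\begin{proposition}\label{pthree}
If there are at least three levels, then $X$ is one of
$$Q^4\,,\quad X_4(2,2)\,,\quad X_6(2,2)\,,\quad X_6(3)\,,\quad X_6(2,2,2)\,.$$
\end{proposition}

\begin{proof}
We have $|b_1|\leq n/2$. For $n=4$ and $n=6$ the list is read from (\ref{tab}).
Suppose $n\neq4,6$. By (\ref{b2})
\begin{equation}\label{neg}
b_2\leq5b_1-4(n+1)<-3n/2\,.
\end{equation}
The polynomial $G=P_2-P_1$ has degree four and leading coefficient $b_2$. By
Lemma \ref{val} it vanishes at all levels, so there are three or four of them.
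By the same lemma and (\ref{der})
$$|G'(a)|=|P_1'(a)|\leq n\quad\text{if }m_a\geq2\,.$$

If there are four levels, then by Lemma \ref{sum} one of them has $m_a\geq2$.
The roots of $G$ are distinct integers, so $|b_2|\leq|G'(a)|\leq n$. This
contradicts (\ref{neg}).

Let there be three levels $a_1$, $a_2$, $a_3$. At least two of them, say $a_1$
and $a_2$, have $m_a\geq2$. Indeed, otherwise $n+1\leq n/2+3$ by Lemma
\ref{sum} and (\ref{range}). The quotient of $G(u)$ by $\prod(u-a_i)$ is a
linear function with slope $b_2$. Evaluating it at $a_1$ and $a_2$ we find
$$b_2=\frac1{(a_1-a_2)^2}\left(\frac{G'(a_1)}{a_1-a_3}
+\frac{G'(a_2)}{a_2-a_3}\right).$$
One of the three differences has absolute value at least $2$. Hence
$|b_2|\leq3n/2$, which again contradicts (\ref{neg}).
\end{proof}

\section{Three remaining varieties}\label{rest}

We keep the assumptions of \S\ref{three}. The following statement completes the
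proof of the necessity in Theorem \ref{main}.

\begin{proposition}\label{prest}
The varieties $X_6(2,2,2)$, $X_4(2,2)$ and $X_6(3)$ do not occur.
\end{proposition}

\begin{proof}
Let $X=X_6(2,2,2)$. Here $b_1$ is even, so by Lemma \ref{val}(3) all $N_F$ have
the same parity. Since $N_F\geq3$, Lemma \ref{van} applies with $\kappa=0$ and
$j=1$. But $\iota=4$, so $H_X(0)=H_X(\pm1)=0$ and $H_X(\pm2)=1$. We obtain a
contradiction:
$$0=\int_X\A(X)\,ch(E_1)=20H_X(1)-6H_X(2)-2H_X(0)=-6\,.$$

For the other two varieties $b_1=-1$. By (\ref{gap}) two of the levels differ
by $1$. It follows from Lemma \ref{val}(3) that the linear coefficient of $P_1$
is even. Changing the lift $x$ we may assume that
$$P_1(u)=\gamma-u^2\,.$$
The squares of the levels differ by at most $n/2$. So either the levels are
$-1,0,1$, or $n=6$, $\gamma=7$ and the levels belong to $\{\pm1,\pm2\}$.

On a component of level $a$ put $\xi=h$ if $a\geq0$ and $\xi=-h$ if $a<0$. Let
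$$\sigma=c(\nu)^{-1}=1+\sigma_1+\sigma_2+\dots$$
By Lemma \ref{val}(2) we have $\sigma_1=|a|\,\xi$. For even $j$ we apply
Theorem \ref{abbv} to $x^j$ and set $t=1$. The numbers
$$\mu_j=\sum_F\int_F(\xi+|a_F|)^j\,\sigma$$
satisfy $\mu_j=0$ for $j<n$ and $\mu_n=d$. In each case below we take the
components with the largest $|a_F|$. We denote their real dimension by $2f$ and
sum over them:
$$U=\sum\int_F\xi^f\in\Z\,,\qquad V=\sum\int_F\xi\,\sigma_{f-1}\,,\qquad
S=\sum\int_F\sigma_f\,.$$

\medskip\noindent\emph{Levels $-1,0,1$.} The components of level $0$ have
dimension $2f-2$, and $1\leq f\leq n/2$.

If $f=1$, then $\mu_j=(j+1)U$ for $j>0$. From $\mu_2=0$ we get $d=0$.

If $f=2$, then the surfaces of level $0$ do not contribute, because
$\sigma_1=0$ on them. So $\mu_j=\big(\binom j2+j\big)U+S$. From
$\mu_0=\mu_2=0$ we again get $d=0$.

If $f=3$, then $X=X_6(3)$. Since $\mu_0=0$, the sum of $\int_F\sigma_2$ over
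the components of level $0$ is equal to $-S$. Further
\begin{equation}\label{m46}
0=\mu_4=10U+4V+S\,,\qquad d=\mu_6=35U+6V+S\,.
\end{equation}
We obtain one more relation from $\int_Xs_2^\T(X)=0$. The power sums of the
Chern roots are
$$\sum y_i=-\sigma_1\,,\qquad\sum y_i^2=2\sigma_2-\sigma_1^2\,,\qquad
\sum y_i^3=-3\sigma_3+3\sigma_1\sigma_2-\sigma_1^3\,,$$
and $s_2(F)=0$ for dimension reasons. Hence the levels $\pm1$ contribute to
$\sum_F\int_F\sigma\sum_i(1+y_i)^4$ the number
$$3S-4V+6(2V-U)-4(3S-3V+U)=20V-10U-9S\,,$$
and the level $0$ contributes $-(4+12)S$. Thus $4V=2U+5S$. Together with
(\ref{m46}) this gives $S=V=-2U$ and $d=21U$. But $d=3$.

\medskip\noindent\emph{Levels in $\{\pm1,\pm2\}$.} Again $X=X_6(3)$. The
components of level $\pm2$ have $f=3$ and $\sigma_1=2\xi$. The components of
level $\pm1$ are points. Their contribution to $\mu_j$ does not depend on $j$,
and it equals $-S$ because $\mu_0=0$. We find
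\begin{align*}
\mu_2&=2U+4V+3S\,,\\
\mu_4&=56U+32V+15S\,,\\
\mu_6&=640U+192V+63S\,.
\end{align*}
Therefore $3=\mu_6-9\mu_4+24\mu_2=184\,U$, which is impossible.
\end{proof}

\section{Nodes in dimension six}\label{nodes}

It remains to construct an action on $X_6(2,2)$. We start from a singular
variety with a linear action and smooth its nodes. Let
$$K=\{z\in\C^7\,:\,q(z)=0\}\,,\qquad q(z)=z_1^2+\dots+z_7^2\,.$$
Taking the real and imaginary parts of $z$ we identify the link of $K$ with the
manifold $\Sigma$ of orthonormal pairs $(e_1,e_2)$ in $\R^7$. It is the
boundary of the tangent disc bundle of the six-sphere
$$D=\{(e_1,e_2)\,:\,|e_1|=1\,,\ e_1\perp e_2\,,\ |e_2|\leq1\}\,.$$
For $\varepsilon>0$ the map
$z\mapsto({\rm Re}\,z/|{\rm Re}\,z|,\,{\rm Im}\,z)$ identifies
$\{q=\varepsilon\}$ with $TS^6$. As usual in Picard--Lefschetz theory, the
smoothing $q=\varepsilon$ of a node is obtained by removing the cone over
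$\Sigma$ and attaching $D$ by the identity map of $\Sigma$. The same holds for
a smoothing $q=\varepsilon g$ with $g$ holomorphic and $g(0)=1$. Indeed, the
change of coordinates $z\mapsto g(z)^{-1/2}z$ is isotopic to the identity
through germs preserving $K$.

\begin{lemma}\label{ext}
There is a semifree action on $D$ with fixed point set $S^6$, and a
diffeomorphism $\partial D\to\Sigma$, isotopic to the identity, which carries
this action to the scalar action $z\mapsto sz$.
\end{lemma}

\begin{proof}
Let $\times$ be the cross product in $\R^7$ given by the octonions. For
$(e_1,e_2)\in\Sigma$ put $e_3=e_1\times e_2$. The span of $e_1,e_2,e_3$ is
closed under $\times$ and is isomorphic to $\R^3$ with its vector product.
Hence a rotation of this frame preserves the relation $e_3=e_1\times e_2$, and
we obtain an action of $SO(3)$ on $\Sigma$.

The scalar action is the action of the circle subgroup which fixes $e_3$. The
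subgroup which fixes $e_1$ acts by
$$(e_1,e_2)\mapsto(e_1,\;\cos\theta\;e_2+\sin\theta\;e_1\times e_2)\,.$$
Since $e_1\times(-)$ is an orthogonal complex structure on $e_1^\perp$, the
same formula defines a semifree action on $D$ which fixes exactly the zero
section. The two parametrized circles are conjugate by an element of $SO(3)$.
This element acts on $\Sigma$ by a diffeomorphism isotopic to the identity,
because $SO(3)$ is connected.
\end{proof}

The same property of $S^6$ is responsible for the smooth triviality of the
squared Dehn twist of $T^*S^6$, see \cite{KRW} and the references there.

\begin{proposition}\label{ex}
The manifold $X_6(2,2)$ admits a smooth semifree circle action with fixed point
set $X_4(2,2)\sqcup S^6\sqcup S^6$.
\end{proposition}

\begin{proof}
Let $q'(z)=\sum\lambda_iz_i^2$ with distinct $\lambda_i$, and let
$$Z_\varepsilon=\{[u:v:z]\in\P^8\,:\,uv=q'(z)\,,\ \
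q(z)=\varepsilon(u^2+v^2)\}\,.$$
The circle acts on $Z_0$ by $s\cdot[u:v:z]=[s^{-1}u:sv:z]$. The locus $u=v=0$
is fixed. It is the transverse intersection $q=q'=0$ in $\P^6$, so $Z_0$ is
smooth along it. In the chart $u=1$ we eliminate $v$, and $Z_\varepsilon$ is
given by
$$q(z)=\varepsilon\big(1+q'(z)^2\big)\,.$$
For $\varepsilon=0$ this is $K$ with the scalar action. The chart $v=1$ is the
same, with the action reversed. Thus $Z_0$ has two nodes and the action is
semifree.

For small $\varepsilon>0$ the variety $Z_\varepsilon$ is a smooth intersection
of two quadrics. It is obtained from $Z_0$ by replacing invariant conical
neighbourhoods of the nodes by two copies of $D$. By Lemma \ref{ext} the
attaching maps become equivariant after an isotopy, and an isotopy does not
change the diffeomorphism type. Gluing along invariant collars we obtain the
required action.
\end{proof}

Theorem \ref{main} now follows from Theorem \ref{dw}, Example \ref{easy} and
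Propositions \ref{plarge}, \ref{ptwo}, \ref{pthree}, \ref{prest} and \ref{ex}.
The action just constructed has levels $-1,0,1$ and $P_1(u)=u^2+2$, in
agreement with (\ref{pk}).

\section{Question of finite isotropy}

Lemma \ref{big} restricts the weights at only one component. So it gives some
information also about actions which are not semifree.

\begin{theorem}
A complete intersection of complex dimension $n\geq4$ admits a smooth circle
action with a fixed component of real codimension two if and only if it is
diffeomorphic to $\P^n$ or $Q^6$.
\end{theorem}

\begin{proof}
We may assume that the action is effective. Then the normal weight at the given
component is $1$, and Lemma \ref{big} applies with $c=1$. After reversing the
action if necessary we have $m_1=1$ and $m_{-1}=0$. At a component of level $1$
there are at least $n/2$ weights, and $\sum w_i^{2k}=P_k(1)=b_k-1$. For
$n\neq4,6$ it follows that $b_2\geq b_1$, so $X=\P^n$ by (\ref{b2}). For $n=4$
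we get $b_1\geq3$ and for $n=6$ we get $b_1\geq4$. It remains to consult
(\ref{tab}).

For the converse let $\T$ act on the cone $\{[u:z]\in\P^7:q(z)=0\}$ by
multiplication of $z$. We smooth the vertex as in Proposition \ref{ex}. This
gives an action on $Q^6$ with fixed point set $Q^5\sqcup S^6$.
\end{proof}

For a general action $P_1(a_F)$ is the sum of the squares of the weights. It is
not bounded in terms of $n$, and the estimate (\ref{gap}) is lost. We do not
know whether a complete intersection outside the list of Theorem \ref{main} can
carry a nontrivial circle action. By our proof, for $n\geq4$ such an action
must have a weight greater than one at some fixed point.

\begin{thebibliography}{HLLS26}

\bibitem[AB84]{AB}
M.~F. Atiyah and R.~Bott.
The moment map and equivariant cohomology.
{\em Topology}, 23:1--28, 1984.

\bibitem[AH70]{AH}
M.~F. Atiyah and F.~Hirzebruch.
Spin-manifolds and group actions.
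In {\em Essays on Topology and Related Topics}, pages 18--28. Springer, 1970.

\bibitem[Ben13]{Be}
O.~Benoist.
S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules
d'intersections compl\`etes lisses.
{\em J. London Math. Soc.}, 87:138--156, 2013.

\bibitem[BV82]{BV}
N.~Berline and M.~Vergne.
Classes caract\'eristiques \'equivariantes. Formule de localisation en
cohomologie \'equivariante.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 295:539--541, 1982.

\bibitem[DW17]{DW}
A.~Dessai and M.~Wiemeler.
Complete intersections with $S^1$-action.
{\em Transform. Groups}, 22:295--320, 2017.

\bibitem[DW04]{DWk}
A.~Dessai and B.~Wilking.
Torus actions on homotopy complex projective spaces.
{\em Math. Z.}, 247:505--511, 2004.

\bibitem[HLLS26]{HLLS}
F.~Han, P.~Li, K.~Liu, and Y.~Shen.
Compact Lie group actions on Calabi--Yau and canonically polarized manifolds.
{\em Preprint}, arXiv:2612.03214, 2026.

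\bibitem[Hat78]{Ha}
A.~Hattori.
${\rm Spin}^c$-structures and $S^1$-actions.
{\em Invent. Math.}, 48:7--31, 1978.

\bibitem[HS90]{HS}
F.~Hirzebruch and P.~Slodowy.
Elliptic genera, involutions, and homogeneous spin manifolds.
{\em Geom. Dedicata}, 35:309--343, 1990.

\bibitem[KRW23]{KRW}
A.~Keating and O.~Randal-Williams.
On the order of Dehn twists.
{\em New York J. Math.}, 29:203--212, 2023.

\bibitem[Pet72]{Pe}
T.~Petrie.
Smooth $S^1$ actions on homotopy complex projective spaces and related topics.
{\em Bull. Amer. Math. Soc.}, 78:105--153, 1972.

\end{thebibliography}
\end{document}
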